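\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\SDC}{\mathrm{SDC}}
\newcommand{\SpDC}{\mathrm{SpDC}}
\newcommand{\SpF}{\mathrm{Sp}\mathcal{F}^a}
\newcommand{\SOF}{\mathrm{SO}\mathcal{F}^a}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ndf}{ndf}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pr}{pr}

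\begin{document}

\title[Symplectic Dellac configurations by inversions]{Enumerating the symplectic Dellac configurations by inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigeni showed that the Euler characteristics of the symplectic degenerate flag varieties, which count the symplectic Dellac configurations, are the integers $1,2,10,98,1594,\dots$ of Randrianarivony and Zeng. We determine all the Betti numbers of these varieties, in even and in odd dimension. Their generating polynomials are values of a $q$-analogue of the Randrianarivony--Zeng polynomials. We deduce a Stieltjes continued fraction with explicit coefficients, and a graded version of Bigeni's sum over the surjective pistols. We also compute the Poincar\'e polynomials of the orthogonal varieties of Bigeni and Feigin, and those of all the partial flag varieties in both families.
\end{abstract}

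\maketitle

\section*{Notations}

The letters $q$ and $t$ are indeterminates. We write $[k]=(1-q^k)/(1-q)$ and $\binom k2=k(k-1)/2$ for $k\in\mathbb Z$. For $k\ge0$ we write $[k]!=[1][2]\cdots[k]$ and $(c;q)_k=(1-c)(1-cq)\cdots(1-cq^{k-1})$. The Gaussian coefficient $\qb{a}{b}$ is $[a]!/([b]![a-b]!)$ if $0\le b\le a$, and $0$ otherwise.

If $Y$ is a complex projective variety without odd homology, its Poincar\'e polynomial is $P_Y(q)=\sum_i\dim H_{2i}(Y,\mathbb Q)\,q^i$. We call $q^{\dim Y}P_Y(1/q)$ its \emph{reversed} Poincar\'e polynomial.

\section{Introduction}

A Dellac configuration of size $N$ is a tableau with $N$ columns and $2N$ rows, with one dot in each row and two in each column, in which a dot of column $j$ and row $i$ always satisfies $j\le i\le j+N$. We identify it with the word $w=w_1\cdots w_{2N}$, where $w_i$ is the column of the dot in row $i$. Put $i^*=2N+1-i$. The configuration is \emph{symmetric} if $w_{i^*}=N+1-w_i$ for all $i$, and $\SDC_N$ denotes the set of symmetric configurations.

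The set $\SpDC_{2n}=\SDC_{2n}$ was introduced by Fang and Fourier~\cite{FF}. It indexes the torus fixed points of the symplectic degenerate flag variety $\SpF_{2n}$ of~\cite{FFL}. Cerulli Irelli and Feigin, and Fang and Fourier, conjectured that its cardinality is $r_n=D_n(1)/2^n$, where $D_0=1$ and
\[
D_{n+1}(x)=(x+1)(x+2)D_n(x+2)-x(x+1)D_n(x)
\]
are the polynomials of Randrianarivony and Zeng~\cite{RZ}.

Bigeni~\cite{B} proved this with the help of the set $\SP_n$ of \emph{surjective pistols}. These are the surjections $f:\{1,\dots,2n\}\to\{2,4,\dots,2n\}$ with $f(j)\ge j$ for all $j$. A \emph{doubled fixed point} of $f$ is an integer $j\le 2n-2$ such that $f(j')=f(j)=j$ for some $j'<j$. Let $\fd(f)$ be the number of doubled fixed points, and let $\ndf(f)=n-\fd(f)$. The main result of~\cite{B} is the first equality in
\begin{equation}\label{eq:bigeni}
\#\SpDC_{2n}=\sum_{f\in\SP_n}2^{\ndf(f)}=r_n,
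\end{equation}
and the second one is due to~\cite{RZ}. Bigeni and Feigin~\cite{BF1} then gave another proof, and showed that $\#\SDC_{2n-1}=D_n(0)/2^n$. Congruences for both sequences are studied in~\cite{NZ}. These results concern Euler characteristics. The individual Betti numbers are governed by the following statistics.

\begin{defi}\label{def:inv}
An \emph{inversion} of $w\in\SDC_N$ is a pair $(i,k)$ with $i<k$ and $w_i>w_k$. The involution $(i,k)\mapsto(k^*,i^*)$ permutes the inversions. Let $\inv_1(w)$ and $\inv_2(w)$ be its numbers of orbits of size $1$ and $2$ on them. With $n=\lfloor N/2\rfloor$, we set
\[
Z_N(q,t)=\sum_{w\in\SDC_N}q^{\,n(N-n-1)-\inv_2(w)}\,t^{\,n-\inv_1(w)},
\]
and $C_N=Z_N(q,q)$, $O_N=Z_N(q,1)$. By convention $Z_0=1$.
\end{defi}

For example, the inversions of $11323244\in\SDC_4$ are $(3,4)$, $(3,6)$ and $(5,6)$, so $\inv_1=\inv_2=1$.

Bigeni and Feigin~\cite{BF2} defined symplectic and orthogonal varieties $\SpF_N$ and $\SOF_N$ for every $N$, and proved that their reversed Poincar\'e polynomials are $C_N$ and $O_N$. The purpose of the present paper is to evaluate these sums. To state the result, we need a deformation of $D_n$ and two more statistics on pistols.

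\begin{defi}\label{def:F}
Let $X$ be an indeterminate and $X'=1+q+q^2X$. For a polynomial $g(X)$, put
\[
\partial g=\frac{g(X')-g(X)}{X'-X},\qquad \G g=X\,\partial\big((X-1)g\big).
\]
We define $F_n(X)\in\mathbb Z[q][X]$ by $F_0=1$ and $F_{n+1}=\G F_n$.
\end{defi}

At $q=1$ we have $F_n(x+1)=D_n(x)/2^n$, as one sees by comparing the recurrences.

\begin{defi}
A \emph{crossing} of $f\in\SP_n$ is a pair $(i,j)$ such that $i<j\le f(i)<f(j)$ and $i$ is the smallest preimage of $f(i)$. Let $\cro(f)$ be the number of crossings. Let $\mx(f)$ be the number of $j\le 2n-2$ with $f(j)=2n$.
\end{defi}

\begin{theo}\label{th:sp}
Let $\varepsilon\in\{0,1\}$.
\begin{enumerate}
\item[(a)] For all $n\ge0$, we have $C_{2n}=F_n(1+q)$ and $C_{2n+1}=F_n(1+q+q^2)=F_{n+1}(1)$.
\item[(b)] We have
\[
\sum_{n\ge0}C_{2n+\varepsilon}\,z^n=\cfrac{1}{1-\cfrac{\alpha_1z}{1-\cfrac{\alpha_2z}{1-\cdots}}}\ ,
\]
where, for $k\ge1$,
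\[
\alpha_{2k-1}=\frac{[2k][2k+\varepsilon]}{[2]},\qquad
\alpha_{2k}=q\,\frac{[2k][2k+1+\varepsilon]}{[2]}.
\]
\item[(c)] For all $n\ge1$, we have
\begin{align}
C_{2n}&=\sum_{f\in\SP_n}q^{2\cro(f)+\fd(f)}(1+q)^{\ndf(f)},\label{eq:pist}\\
C_{2n-1}&=\sum_{f\in\SP_n}q^{2\cro(f)+\fd(f)}(1+q)^{\ndf(f)-1-\mx(f)}.\label{eq:pistodd}
\end{align}
\end{enumerate}
\end{theo}

At $q=1$, Formula~\eqref{eq:pist} is~\eqref{eq:bigeni}. For example, the pistols $(4,2,4,4)$, $(2,2,4,4)$ and $(2,4,4,4)$ contribute $(1+q)^2$, $q(1+q)$ and $q^2(1+q)^2$. The sum is $C_4=1+3q+3q^2+2q^3+q^4$.

The orthogonal polynomials $O_N$ have no continued fraction of this kind (Remark~\ref{rem:noCF}). However, they are determined by the $C_N$, and both families are specializations of one series.

\begin{theo}\label{th:so}
\begin{enumerate}
\item[(a)] For all $n\ge0$, we have
\[
(1-q)\,O_{2n+1}=O_{2n}-qC_{2n},\qquad (1-q)\,O_{2n+2}=2\,(O_{2n+1}-qC_{2n+1}).
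\]
\item[(b)] Let $b_j=\qb{j+1}{2}$. For $\varepsilon\in\{0,1\}$, we have
\[
\sum_{n\ge0}Z_{2n+\varepsilon}(q,t)\,z^n=1+\sum_{k\ge1}\gamma^\varepsilon_k(t)\prod_{j=1}^k\frac{q\,b_jz}{q^j+b_jz},
\]
where $\gamma^0_k(t)=(-t;q)_k$ and $\gamma^1_k(t)=(1+[k+1]t)\,(-qt;q)_{k-1}$.
\end{enumerate}
\end{theo}

Both theorems are derived from a formula that holds for arbitrary partial flags. Let $\bd=(d_1,\dots,d_s)$ be integers with $0=d_0<d_1<\dots<d_s\le N/2$, where $s=0$ is allowed. Put
\[
m_j=d_j-d_{j-1},\qquad \mu=N-2d_s,\qquad \Lambda=\sum_{j=1}^s\left(\binom{m_j}2+m_j(N-2d_j)\right).
\]
Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$, and let $\pr_k$ be the projection that sets the $k$-th coordinate to zero. For $\eta=\pm1$ and $k\le N/2$, consider the bilinear form
\[
\beta_k(u,v)=\sum_{i=1}^k(u_iv_{N+1-i}+\eta\,u_{N+1-i}v_i).
\]

\begin{defi}\label{def:var}
We denote by $\SpF_{N,\bd}$ (if $\eta=-1$) or $\SOF_{N,\bd}$ (if $\eta=1$) the variety of sequences $(V_1,\dots,V_s)$ of subspaces of $\mathbb C^N$ such that $\dim V_j=d_j$,
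\[
\pr_{d_j+1}\cdots\pr_{d_{j+1}}V_j\subset V_{j+1}\quad(1\le j<s),\qquad\text{and}\qquad \beta_{d_s}(V_s,V_s)=0.
\]
\end{defi}

For $\bd=(1,2,\dots,\lfloor N/2\rfloor)$, these are the varieties $\SpF_N$ and $\SOF_N$ of~\cite{BF2}. For even $N$, the $\SpF_{N,\bd}$ are the partial degenerate flag varieties of~\cite[Section~4]{FFL}.

The polynomials $E_k=(-t;q)_k$, for $k\ge0$, form a basis of $\mathbb Q(q)[t]$. We define linear operators $\Omega_m$ and $\Delta_m$ on this space by
\[
\Omega_mE_k=q^{\binom m2}\qb{k+m}{2m}E_k,\qquad \Delta_m t^h=\qb{h+m}{m}t^h.
\]

\begin{theo}\label{th:partial}
The varieties $\SpF_{N,\bd}$ and $\SOF_{N,\bd}$ have dimensions $\Lambda+d_s$ and $\Lambda$. Their reversed Poincar\'e polynomials are $Z_{N,\bd}(q,q)$ and $Z_{N,\bd}(q,1)$, where
\begin{align}
Z_{N,\bd}(q,t)&=\sum_{\substack{h_1,\dots,h_s\ge0\\ h_0=0}}t^{h_s}\qb{h_s+\mu}{\mu}\prod_{j=1}^s q^{\binom{h_j-h_{j-1}}2}\qb{h_{j-1}+m_j}{h_j}\qb{h_j+m_j}{h_{j-1}}\label{eq:path}\\
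&=\Delta_\mu\,(\Omega_{m_s}t^{m_s})\cdots(\Omega_{m_1}t^{m_1})\,1.\label{eq:oper}
\end{align}
In~\eqref{eq:oper}, $t^m$ stands for multiplication by $t^m$. If $\bd=(1,2,\dots,\lfloor N/2\rfloor)$, then $Z_{N,\bd}=Z_N$.
\end{theo}

The closest earlier results are in type A. There, Cerulli Irelli, Feigin and Reineke~\cite{CFR} wrote the Poincar\'e polynomial as a sum over Motzkin paths. Feigin~\cite{Fe} deduced a continued fraction, and identified the polynomials with those that Han and Zeng~\cite{HZ} had defined by a $q$-deformed Gandhi recurrence. Formula~\eqref{eq:path} is modelled on~\cite{CFR}, and Definition~\ref{def:F} on~\cite{HZ}. At $q=1$, the continued fraction and the pistol expansion of $F_n$ are due to~\cite{RZ}. So is the series of Theorem~\ref{th:so}(b) at $q=t=1$ (see also~\cite{BF1,NZ}).

In type A the paths return to height $0$, so a continued fraction can be read off from them. Here their endpoint is free, and this argument does not apply. The step that replaces it is an intertwining relation between the transfer operator of the paths and the operator $\G$ (Proposition~\ref{prop:inter}). Our proofs do not use~\eqref{eq:bigeni}, so they also give a short new proof of it.

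Two questions are not settled here. Formula~\eqref{eq:pist} means that there is a surjection $\SpDC_{2n}\to\SP_n$ whose fibre over $f$ contributes $q^{2\cro(f)+\fd(f)}(1+q)^{\ndf(f)}$ to $C_{2n}$, but we do not construct an explicit one. Also, we do not prove the conjecture of~\cite{BF2} that $C_N$ and $O_N$ are unimodal.

In Section~\ref{sec:cells}, we index the cells of the varieties by symmetric words. In Section~\ref{sec:paths}, we count these words and obtain~\eqref{eq:path}. In Section~\ref{sec:oper}, we factor the transfer operators, which gives Theorems~\ref{th:partial} and~\ref{th:so}. Section~\ref{sec:inter} contains the intertwining relation, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{th:sp}. Small cases are listed in Appendix~\ref{app}.

\section{Symmetric words and cells}\label{sec:cells}

Fix $N$ and $\bd$, and let $L=2s+1$. We extend $(m_j)$ to $1\le j\le L$ by $m_{s+1}=\mu$ and $m_{L+1-j}=m_j$. We put $d_j=m_1+\dots+m_j$ for $0\le j\le L$, so that $d_{L-j}=N-d_j$.

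\begin{defi}\label{def:words}
Let $\SDC_{N,\bd}$ be the set of words $w_1\cdots w_{2N}$ on $\{1,\dots,L\}$ such that:
\begin{itemize}
\item each letter $j$ occurs $2m_j$ times;
\item $w_{i^*}=L+1-w_i$ for all $i$;
\item if $w_i=j$, then $d_{j-1}<i\le N+d_j$.
\end{itemize}
With $\inv_1$ and $\inv_2$ as in Definition~\ref{def:inv}, we define
\[
Z_{N,\bd}(q,t)=\sum_{w\in\SDC_{N,\bd}}q^{\Lambda-\inv_2(w)}\,t^{\,d_s-\inv_1(w)}.
\]
\end{defi}

Suppose that $\bd=(1,\dots,n)$ with $n=\lfloor N/2\rfloor$. Then $\Lambda=n(N-n-1)$. If $N$ is odd, then $\SDC_{N,\bd}=\SDC_N$. If $N$ is even, the letter $n+1$ does not occur, and the same equality holds after lowering the larger letters by one. Hence $Z_{N,\bd}=Z_N$.

For complete flags, the next proposition is due to~\cite{BF2}. We prove it through the embedding of Cerulli Irelli and Lanini~\cite{CL}, which works for both signs of $\eta$.

\begin{prop}\label{prop:cells}
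The Poincar\'e polynomials of $\SpF_{N,\bd}$ and $\SOF_{N,\bd}$ are respectively
\[
\sum_{w\in\SDC_{N,\bd}}q^{\inv_1(w)+\inv_2(w)}\qquad\text{and}\qquad\sum_{w\in\SDC_{N,\bd}}q^{\inv_2(w)},
\]
and their odd homology vanishes.
\end{prop}

\begin{proof}
Let $\tilde e_1,\dots,\tilde e_{2N}$ be the standard basis of $\mathbb C^{2N}$, and let $H_i$ be the span of $\tilde e_1,\dots,\tilde e_i$. Equip $\mathbb C^{2N}$ with the nondegenerate form
\[
\beta(u,v)=\sum_{i=1}^N(u_{N+i}v_{N+1-i}+\eta\,u_{N+1-i}v_{N+i}),
\]
for which $H_i^\perp=H_{2N-i}$. For $k\le N/2$, define a surjection $\rho_k:H_{N+k}\to\mathbb C^N$ with kernel $H_k$ by
\[
\rho_k\tilde e_i=e_i\quad(k<i\le N),\qquad \rho_k\tilde e_{N+i}=e_i\quad(1\le i\le k).
\]
On $H_{N+k}$ we have $\beta(u,v)=\beta_k(\rho_ku,\rho_kv)$, and $\rho_{k'}=\pr_{k+1}\cdots\pr_{k'}\rho_k$ for $k<k'\le N/2$. Therefore, setting $W_j=\rho_{d_j}^{-1}(V_j)$ identifies the variety of Definition~\ref{def:var} with the variety $Y$ of isotropic flags $W_1\subset\dots\subset W_s$ such that $\dim W_j=2d_j$ and
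\begin{equation}\label{eq:incl}
H_{d_j}\subset W_j\subset H_{N+d_j}\qquad(1\le j\le s).
\end{equation}

Let $U$ be the group of upper unitriangular isometries of $\beta$. By the Bruhat decomposition, the variety of all isotropic flags of these dimensions is paved by the $U$-orbits of the coordinate flags, and these orbits are affine spaces. (If $\eta=1$ and $\mu=0$, apply this to each of the two connected components.) Since $Y$ is closed and stable under $U$, it is paved by the orbits of the coordinate flags that it contains.

Given an isotropic coordinate flag, put $W_0=0$ and $W_{L-j}=W_j^\perp$ for $0\le j\le s$. Let $w_i=\min\{j:\tilde e_i\in W_j\}$. This is a bijection onto the words that satisfy the first two conditions of Definition~\ref{def:words}. By taking orthogonals, \eqref{eq:incl} is equivalent to the same inclusions for all $0\le j\le L$. These inclusions are the third condition of Definition~\ref{def:words}.

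The Lie algebra of $U$ has a basis of root vectors indexed by the orbits of $(i,k)\mapsto(k^*,i^*)$ on the pairs $i<k$, the orbits of size $1$ being omitted when $\eta=1$. The root vector of $(i,k)$ sends $\tilde e_k$ to $\pm\tilde e_i$, sends $\tilde e_{i^*}$ to $\pm\tilde e_{k^*}$, and kills the other basis vectors. So it preserves the flag if and only if $w_i\le w_k$. The stabilizer of the flag in $U$ is normalized by the diagonal torus, so its Lie algebra is spanned by the root vectors that preserve the flag. Hence the orbit has dimension $\inv_1(w)+\inv_2(w)$ if $\eta=-1$, and $\inv_2(w)$ if $\eta=1$. Finally, the closures of the cells of an affine paving give a basis of the homology~\cite[Example~19.1.11]{Fu}.
\end{proof}

\section{From the symmetric words to the lattice paths}\label{sec:paths}

\begin{prop}\label{prop:path}
The polynomial $Z_{N,\bd}$ of Definition~\ref{def:words} is given by Formula~\eqref{eq:path}.
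\end{prop}

\begin{proof}
A word $w\in\SDC_{N,\bd}$ is determined by its first half $u=w_1\cdots w_N$. Let $g_j$ be the number of letters $j$ in $u$. Under the symmetry, the inequality $i\le N+d_j$ for a letter $j$ becomes the inequality $d_{L-j}<i^*$ for its mirror letter. So the conditions on $u$ are the following:
\begin{itemize}
\item $g_j+g_{L+1-j}=2m_j$ for all $j$;
\item the letter $j$ occurs only in positions larger than $d_{j-1}$.
\end{itemize}

Put $h_j=g_1+\dots+g_j-d_j$ and $\delta_j=h_j-h_{j-1}$. The first condition gives $h_{L-j}=h_j$ and
\[
g_j=m_j+\delta_j,\qquad g_{L+1-j}=m_j-\delta_j\quad(1\le j\le s),\qquad g_{s+1}=\mu.
\]
The second gives $h_j\ge0$, because the first $d_j$ letters of $u$ are at most $j$. We now fix nonnegative integers $h_0=0,h_1,\dots,h_s$ with $|\delta_j|\le m_j$. These are exactly the sequences that give a nonzero term in~\eqref{eq:path}. We sum over the corresponding words $u$.

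\smallskip
\emph{Inversions inside $u$.} Place the letters $L,L-1,\dots,1$ in this order. When $j$ is to be placed, the number of empty positions larger than $d_{j-1}$ is
\[
N-d_{j-1}-(g_{j+1}+\dots+g_L)=h_j+m_j.
\]
We fill $g_j$ of them and leave $h_{j-1}$ of them empty. The inversions of $u$ whose larger letter is $j$ correspond to the pairs made of a position just filled and a later position left empty. Their generating polynomial is $\qb{h_j+m_j}{h_{j-1}}$. Using $h_{L-j}=h_j$, we obtain
\begin{equation}\label{eq:prod}
\sum_uq^{\inv(u)}=\qb{h_s+\mu}{\mu}\prod_{j=1}^s\qb{h_j+m_j}{h_{j-1}}\qb{h_{j-1}+m_j}{h_j},
\end{equation}
where $\inv(u)$ is the number of inversions of $u$. This polynomial is palindromic of degree
\[
I=h_s\mu+\sum_{j=1}^sI_j,\qquad I_j=h_{j-1}(m_j+\delta_j)+h_j(m_j-\delta_j).
\]
Hence it also equals $\sum_uq^{I-\inv(u)}$.

\smallskip
\emph{The other inversions.} The involution exchanges the inversions inside the first half of $w$ with those inside the second half. The remaining inversions are the pairs $(i,k^*)$ with $i,k\le N$ and $w_i+w_k>L+1$. On these pairs the involution exchanges $i$ and $k$. Thus
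\[
\inv_1(w)=g_{s+2}+\dots+g_L=d_s-h_s,\qquad \inv_2(w)=\inv(u)+K,
\]
where $K$ counts the two-element sets $\{i,k\}\subset\{1,\dots,N\}$ with $w_i+w_k>L+1$. In such a set the larger letter is $L+1-j$ for some $j\le s$. The other letter is equal to it or lies between $j+1$ and $L-j$. Since $g_{j+1}+\dots+g_{L-j}=N-2d_j$, we get
\[
K=\sum_{j=1}^sK_j,\qquad K_j=\binom{m_j-\delta_j}2+(m_j-\delta_j)(N-2d_j).
\]

Now $I_j=2m_jh_{j-1}+m_j\delta_j-\delta_j^2$ and $\binom{m_j-\delta_j}2=\binom{m_j}2-m_j\delta_j+\binom{\delta_j+1}2$. Therefore
\[
I_j+K_j=\binom{m_j}2+m_j(N-2d_j)-\binom{\delta_j}2+h_{j-1}(N-2d_{j-1})-h_j(N-2d_j).
\]
When we sum over $j$, the last two terms telescope to $-h_s\mu$. So $I+K=\Lambda-\sum_{j=1}^s\binom{\delta_j}2$, that is,
\[
\Lambda-\inv_2(w)=I-\inv(u)+\sum_{j=1}^s\binom{\delta_j}2.
\]
Together with~\eqref{eq:prod} and $d_s-\inv_1(w)=h_s$, this gives~\eqref{eq:path}.
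\end{proof}

\section{From the lattice paths to the $q$-difference operators}\label{sec:oper}

\subsection{The transfer operators}

For $m\ge1$, let $T_m$ be the linear operator on $\mathbb Q(q)[t]$ defined by
\[
T_m\,t^h=\sum_{h'\ge0}q^{\binom{h'-h}2}\qb{h+m}{h'}\qb{h'+m}{h}\,t^{h'}.
\]
Proposition~\ref{prop:path} says that $Z_{N,\bd}=\Delta_\mu T_{m_s}\cdots T_{m_1}1$.

\begin{lem}\label{lem:factor}
For all $m\ge1$, we have $T_m=\Omega_m\,t^m$.
\end{lem}

\begin{proof}
Let $D$ be the $q$-derivative, defined by $Dt^h=[h]t^{h-1}$. The $q$-binomial theorem gives
\[
Q(t):=\sum_{\delta=-m}^mq^{\binom\delta2}\qb{2m}{m+\delta}t^{m+\delta}=q^{\binom{m+1}2}(-q^{-m}t;q)_{2m}.
\]
Consider the operator $\Omega'=D^mQD^m/[2m]!$, where $Q$ acts by multiplication. With $h'=h+\delta$, we have
\[
\Omega't^{h+m}=\sum_{h'\ge0,\ |\delta|\le m}q^{\binom\delta2}\frac{[h+m]!\,[h'+m]!}{[h]!\,[h']!\,[m+\delta]!\,[m-\delta]!}\,t^{h'}=T_mt^h.
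\]
Hence $T_m=\Omega't^m$, and it remains to check that $\Omega'=\Omega_m$.

Both operators kill $E_k$ if $k<m$, so let $k\ge m$. From $D(-ct;q)_k=c[k](-cqt;q)_{k-1}$ we get
\[
D^m(-ct;q)_k=c^mq^{\binom m2}\frac{[k]!}{[k-m]!}(-cq^mt;q)_{k-m}.
\]
Taking $c=1$ and multiplying by $Q$, we find
\[
QD^mE_k=q^{m^2}\frac{[k]!}{[k-m]!}(-q^{-m}t;q)_{k+m}.
\]
We apply the same formula again, with $c=q^{-m}$ and with $k+m$ in place of $k$. This gives
\[
D^mQD^mE_k=q^{\binom m2}\frac{[k+m]!}{[k-m]!}E_k=[2m]!\,\Omega_mE_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:partial}]
Formulas~\eqref{eq:path} and~\eqref{eq:oper} follow from Proposition~\ref{prop:path} and Lemma~\ref{lem:factor}. By~\eqref{eq:path}, the polynomial $Z_{N,\bd}$ lies in $\mathbb N[q,t]$, and the zero sequence contributes $1$ to it. So the maxima of $\inv_1+\inv_2$ and of $\inv_2$ on $\SDC_{N,\bd}$ are $\Lambda+d_s$ and $\Lambda$. Proposition~\ref{prop:cells} now gives the dimensions and the reversed Poincar\'e polynomials. The equality with $Z_N$ was noted after Definition~\ref{def:words}.
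\end{proof}

\subsection{Complete flags}

From now on we write $T=T_1$. Recall that $b_j=\qb{j+1}2$, so that $b_0=0$. We have
\begin{equation}\label{eq:complete}
Z_{2n}=T^n1,\qquad Z_{2n+1}=\Delta_1T^n1.
\end{equation}
The definition of $T$, and Lemma~\ref{lem:factor} combined with $tE_k=q^{-k}(E_{k+1}-E_k)$, give respectively
\begin{align}
T\,t^h&=b_{h+1}t^{h+1}+[h+1]^2t^h+q\,b_ht^{h-1},\label{eq:Tmon}\\
TE_k&=q^{-k}\,(b_{k+1}E_{k+1}-b_kE_k).\label{eq:TE}
\end{align}
Moreover $\Delta_1g(t)=(g(t)-qg(qt))/(1-q)$. Hence $\Delta_1E_0=1$, and for $k\ge1$,
\begin{equation}\label{eq:DE}
\Delta_1E_k=(-qt;q)_{k-1}\,\frac{1+t-q(1+q^kt)}{1-q}=\gamma_k^1(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:so}]
(a) Write $Z_{2n}=\sum_hv_ht^h$, so that $Z_{2n+1}=\sum_hv_h[h+1]t^h$. The first relation follows from $(1-q)[h+1]=1-q\cdot q^h$.

Since $[h+2]+q[h]=[2][h+1]$, the value of~\eqref{eq:Tmon} at $t=1$ is $2[h+1]^2$. Therefore
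\[
(1-q)O_{2n+2}=2\sum_hv_h[h+1](1-q\cdot q^h)=2(O_{2n+1}-qC_{2n+1}).
\]

(b) Write $\sum_nz^nT^n1=\sum_kc_k(z)E_k$. By~\eqref{eq:TE}, we have $c_0=1$ and
\[
(1+q^{-k}b_kz)\,c_k=q^{1-k}b_kz\,c_{k-1}\qquad(k\ge1).
\]
So $c_k=\prod_{j=1}^kqb_jz/(q^j+b_jz)$, and we conclude by~\eqref{eq:complete} and~\eqref{eq:DE}.
\end{proof}

\section{Connection between $T$ and $\G$}\label{sec:inter}

Let $x$ be a positive integer. At $X=[x]$, we have
\[
X'=[x+2],\qquad X'-X=q^x[2],\qquad X-1=q[x-1],\qquad X'-1=q[x+1].
\]
So every $g\in\mathbb Q(q)[X]$ satisfies
\begin{equation}\label{eq:Gx}
(\G g)([x])=\frac{q^{1-x}[x]}{[2]}\Big([x+1]\,g([x+2])-[x-1]\,g([x])\Big).
\end{equation}

\begin{defi}
For $k\ge0$, let $\pi_k(X)=\prod_{i=0}^{k-1}([i]+q^iX)$, so that
\[
\pi_k([x])=[x][x+1]\cdots[x+k-1].
\]
We define a $\mathbb Q(q)$-linear map $\Phi:\mathbb Q(q)[t]\to\mathbb Q(q)[X]$ by
\[
\Phi(E_k)=\frac{(-q;q)_k}{[k+1]!}\,\pi_k(X).
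\]
\end{defi}

\begin{prop}\label{prop:inter}
We have $\Phi\circ T=\G\circ\Phi$. Moreover, for every $g\in\mathbb Q(q)[t]$,
\[
(\Phi g)([2])=g(q)\qquad\text{and}\qquad(\Phi g)([3])=(\Delta_1g)(q).
\]
\end{prop}

\begin{proof}
By~\eqref{eq:Gx}, we have
\[
(\G\pi_k)([x])=\frac{\pi_k([x])}{[2]}\;q^{1-x}\big([x+k][x+k+1]-[x-1][x]\big).
\]
We use the identity
\[
q^{1-x}\big([x+k][x+k+1]-[x-1][x]\big)=q^{-k}\big([2k+2][x+k]-[k][k+1]\big).
\]
It holds because each side, multiplied by $(1-q)^2$, equals $(1+q)(1-q^{k+1})-q^x(1-q^{2k+2})$. As the elements $[x]\in\mathbb Q(q)$ are pairwise distinct, we deduce the polynomial identity
\[
\G\pi_k=q^{-k}\left(\frac{[2k+2]}{[2]}\,\pi_{k+1}-b_k\pi_k\right).
\]
The ratio of the coefficients of $\pi_{k+1}$ in $\Phi(E_{k+1})$ and of $\pi_k$ in $\Phi(E_k)$ is $(1+q^{k+1})/[k+2]$. Also
\[
b_{k+1}\,\frac{1+q^{k+1}}{[k+2]}=\frac{[2k+2]}{[2]}.
\]
Comparing with~\eqref{eq:TE}, we get $\G\Phi(E_k)=\Phi(TE_k)$ for all $k$.

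It suffices to check the two evaluations on the basis $(E_k)$. Since $\pi_k([2])=[k+1]!$, we have $(\Phi E_k)([2])=(-q;q)_k=E_k(q)$. Since $\pi_k([3])=[k+2]!/[2]$, we have $(\Phi E_k)([3])=(-q;q)_k[k+2]/[2]$. This equals $(\Delta_1E_k)(q)$ by~\eqref{eq:DE}.
\end{proof}

\section{Proof of Theorem~\ref{th:sp}}\label{sec:proof}

\subsection{The recurrence}

As $\Phi(1)=1$, Proposition~\ref{prop:inter} and~\eqref{eq:complete} give $F_n=\Phi(Z_{2n})$. The two evaluations in Proposition~\ref{prop:inter} then give $F_n([2])=C_{2n}$ and $F_n([3])=C_{2n+1}$. Formula~\eqref{eq:Gx} with $x=1$ gives $F_{n+1}(1)=F_n([3])$. This proves Theorem~\ref{th:sp}(a).

\subsection{The continued fraction}

Theorem~\ref{th:sp}(b) is now the case $x=2+\varepsilon$ of the following statement.

\begin{prop}\label{prop:CF}
For every integer $x\ge1$, the series $\sum_{n\ge0}F_n([x])z^n$ is the Stieltjes continued fraction with coefficients
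\[
\alpha_{2k-1}=\frac{[2k][x+2k-2]}{[2]},\qquad \alpha_{2k}=q\,\frac{[2k][x+2k-1]}{[2]}.
\]
\end{prop}

\begin{proof}
Consider the basis $p_k=\prod_{j=0}^{k-1}(X-[x+2j])$, for $k\ge0$, of $\mathbb Q(q)[X]$. The value of a polynomial at $[x]$ is its coefficient on $p_0=1$.

Since $X'-[x+2j]=q^2(X-[x+2j-2])$, we have for $k\ge1$
\begin{align*}
p_k(X')-p_k(X)&=p_{k-1}(X)\Big(q^{2k}(X-[x-2])-X+[x+2k-2]\Big)\\
&=p_{k-1}(X)\,[2k]\,\big(1-(1-q)X\big).
\end{align*}
As $X'-X=[2](1-(1-q)X)$, this shows that $\partial p_k=\frac{[2k]}{[2]}\,p_{k-1}$. Also $Xp_k=p_{k+1}+[x+2k]p_k$ and $[x+2k]-1=q[x+2k-1]$. With $p_{-1}=0$, the two factors of $\G$ therefore act by
\begin{align*}
\partial\big((X-1)p_k\big)&=\frac{[2k+2]}{[2]}\,p_k+q\,\frac{[2k][x+2k-1]}{[2]}\,p_{k-1},\\
Xp_k&=p_{k+1}+[x+2k]\,p_k.
\end{align*}

Read the first line as a step from height $2k$ to height $2k+1$ or $2k-1$. Read the second line as a step from height $2k+1$ to height $2k+2$ or $2k$. Then the coefficient of $p_0$ in $F_n=\G^np_0$ is a sum over the Dyck paths of length $2n$. The product of the weights of the up step and the down step between the heights $i-1$ and $i$ is $\alpha_i$. By Flajolet's theorem~\cite{Fl}, the generating series of these weighted paths is the stated continued fraction.
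\end{proof}

\begin{cor}
Let $\varepsilon$ and $\alpha_i$ be as in Theorem~\ref{th:sp}. Then
\[
\det\big(C_{2i+2j+\varepsilon}\big)_{0\le i,j\le n}=\prod_{k=1}^n(\alpha_{2k-1}\alpha_{2k})^{n+1-k},
\]
and every minor of the matrix $(C_{2i+2j+\varepsilon})_{i,j\ge0}$ lies in $\mathbb N[q]$. In particular, $C_{N-2}C_{N+2}-C_N^2\in\mathbb N[q]$ for all $N\ge2$.
\end{cor}

\begin{proof}
The first formula is the classical value of the Hankel determinants of a Stieltjes fraction. Every Hankel minor of such a fraction is a polynomial in the $\alpha_i$ with nonnegative integer coefficients~\cite{PSZ}, and here $\alpha_i\in\mathbb N[q]$.
\end{proof}

\subsection{The surjective pistols}

For $f\in\SP_n$, let
\[
\wt(f)=q^{2\cro(f)+\fd(f)}\,(1+q)^{n-1-\fd(f)-\mx(f)}\,X^{\mx(f)}.
\]
The proof below builds pistols one value at a time, in the classical way that goes back to Dumont~\cite{Du}, and keeps track of the crossings.

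\begin{prop}\label{prop:pistols}
For all $n\ge1$, we have $F_n(X)=X\sum_{f\in\SP_n}\wt(f)$.
\end{prop}

\begin{proof}
For $n=1$, both sides equal $X$. Each $g\in\SP_{n+1}$ defines a pistol $f\in\SP_n$ by $f(j)=\min(g(j),2n)$ for $j\le2n$. By induction and the definition of $\G$, it suffices to prove, for a fixed $f$, that
\begin{equation}\label{eq:fibre}
\sum_{g\mapsto f}\wt(g)=\partial\big((X-1)X\wt(f)\big).
\end{equation}

Let $k=\mx(f)$. Since $f(2n-1)=f(2n)=2n$, we can write
\[
f^{-1}(2n)=\{j_0<j_1<\dots<j_{k+1}=2n\}.
\]
The pistols $g$ above $f$ correspond to the nonempty subsets $A=g^{-1}(2n)$ of this set. The other elements $j_i$ are sent to $2n+2$, and we call them \emph{raised}. The statistics of $g$ are as follows.
\begin{itemize}
\item The number of raised elements is $\mx(g)=k+2-\#A$.
\item We have $\fd(g)=\fd(f)+\chi$, where $\chi=1$ if $2n\in A$ and $\#A\ge2$, and $\chi=0$ otherwise.
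\item The crossings $(i,j)$ of $g$ with $g(i)\le2n-2$ are exactly the crossings of $f$. The other ones have $i=\min A$, with $j>i$ raised. Let $r$ be their number, so that $\cro(g)=\cro(f)+r$.
\end{itemize}
Consequently,
\[
\wt(g)=\frac{\wt(f)}{X^k}\cdot q^{2r+\chi}(1+q)^{\#A-1-\chi}X^{k+2-\#A}.
\]

We sum the last factor according to $\min A=j_p$. The case $p=k+1$ gives $X^{k+1}$. If $p\le k$, the factor is a product of independent contributions:
\begin{itemize}
\item each of $j_0,\dots,j_{p-1}$ is raised and contributes $X$;
\item each of $j_{p+1},\dots,j_k$ contributes $1+q$ if it is in $A$, and $q^2X$ if it is raised;
\item the element $2n$ contributes $q$ if it is in $A$, and $q^2X$ if it is raised.
\end{itemize}
Since $1+q+q^2X=X'$ and $q+q^2X=X'-1$, the total is
\[
X^{k+1}+(X'-1)\sum_{p=0}^kX^p(X')^{k-p}=\frac{(X'-1)(X')^{k+1}-(X-1)X^{k+1}}{X'-X}.
\]
This is $\partial\big((X-1)X^{k+1}\big)$. As $\wt(f)/X^k$ does not depend on $X$, we obtain~\eqref{eq:fibre}.
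\end{proof}

Setting $X=1+q$ and $X=1$ in Proposition~\ref{prop:pistols}, and using Theorem~\ref{th:sp}(a), we get~\eqref{eq:pist} and~\eqref{eq:pistodd}. The proof of Theorem~\ref{th:sp} is complete.

\appendix
\section{The first polynomials}\label{app}

The table lists the coefficients of $C_N$ and $O_N$ by increasing powers of $q$, as computed from~\eqref{eq:complete} and~\eqref{eq:Tmon}. For $N\le4$ they agree, after reversal, with the Poincar\'e polynomials printed in~\cite{BF1}.
\[
\begin{array}{c|l|l}
N & C_N & O_N\\ \hline
1 & 1 & 1\\
2 & 1,1 & 2\\
3 & 1,1,1 & 2,1\\
4 & 1,3,3,2,1 & 4,4,2\\
5 & 1,3,5,5,4,2,1 & 4,7,6,3,1\\
6 & 1,6,13,18,20,17,12,7,3,1 & 8,20,26,22,14,6,2
\end{array}
\]
For instance, Theorem~\ref{th:sp}(b) gives
\[
C_5=[3]\big([3]+q[4]\big),\qquad C_6=[2]\Big(\big([2]+q[3]\big)^2+q[3][4](1+q^2)\Big).
\]

\begin{rem}\label{rem:noCF}
Neither $\sum_nO_{2n}z^n$ nor $\sum_nO_{2n+1}z^n$ is a Stieltjes fraction with coefficients in $\mathbb Q[q]$. For the first series, the table forces $\alpha_1=2$, $\alpha_2=q(2+q)$ and $\alpha_2\alpha_3=O_6/2-(O_4/2)^2$. The last polynomial takes the value $24$ at $q=-2$, where $\alpha_2$ vanishes. For the second series, the table forces $\alpha_1=2+q$ and $\alpha_1(\alpha_1+\alpha_2)=O_5$, whereas $O_5$ takes the value $6$ at $q=-2$.
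\end{rem}

\end{document}
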